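\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\operatorname{\mathbb E}}
\def\KL{\operatorname{KL}}
\def\Var{\operatorname{Var}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\cI{{\cal I}}
\def\cS{{\cal S}}
\def\cX{{\cal X}}
\def\hcX{\widehat{\cal X}}
\def\wh#1{\widehat{#1}}
\def\eps{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{The Optimal Redundancy of Joint Universal\\ Lossy Coding and Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of requiring a universal variable-rate lossy block code to identify the source it compresses. Consider a $k$-parameter class of stationary ergodic sources whose $n$-dimensional marginals are locally Lipschitz in variational distance on the scale $1/\sqrt n$. For every distortion measure and every sequence of radii $\eps_n\le 1/2$, we construct codes whose decoder identifies the $n$-dimensional marginal to within $\eps_n$, eventually with probability one, and whose Lagrangian redundancy at multiplier $\lambda$ is at most $(\lambda/n)[k\log(\sqrt n/\eps_n)+O(1)]$. For nondegenerate classes we prove a converse that matches this up to the $O(1)$ term. No mixing, Vapnik--Chervonenkis or bounded-distortion assumption is needed. In the setting of Raginsky (2009), and within the same memory, the redundancy falls from $O(\sqrt{V_n\log n/n})$ to $\lambda k\log n/n$, and the Vapnik--Chervonenkis dimension $V_n$ disappears from the identification radius. For summably fast algebraic mixing and polynomially small radii, the memory length is also of optimal order. We extend the results to unknown dimension and, in terms of prior masses of variational balls, to arbitrary classes.
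\end{abstract}

\section{Introduction}
\label{sec:intro}

A universal lossless code for a smooth $k$-parameter family spends about $(k/2)\log n$ extra bits on a block of length $n$. Rissanen \cite{Ris84} showed that fewer will not do, and that these bits can be used to describe the parameter. The decoder thus obtains a model of the source at no further cost. The output of a lossy code, in contrast, may say little about the source distribution. If the decoder needs both a reproduction and a model, one should ask how much compression performance the model costs.

This problem was posed by Raginsky, first for fixed-rate coding of i.i.d.\ sources \cite{Rag08} and then for variable-rate coding of stationary sources \cite{Rag09}. The encoder sees the current $n$-block and a finite stretch of the past. From the binary description of that one block, the decoder must reproduce the block and estimate its distribution. The main theorem of \cite{Rag09} assumes a bounded metric distortion, algebraic $\beta$-mixing, a smoothness condition, and a bound on the Vapnik--Chervonenkis (VC) dimension $V_n$ of a class of likelihood-ratio sets. It gives a Lagrangian redundancy and an identification radius that are both $O(\sqrt{V_n\log n/n})$. Lower bounds and classes of unknown dimension were left open there. For fixed-rate coding of i.i.d.\ sources, Silva and Derpich \cite{SilDer18} later used the skeleton estimator to remove the VC assumption, with rates similar to those of \cite{Rag08}, and to treat totally bounded classes of densities. Without identification, Chou, Effros and Gray \cite{ChoEffGra96} obtained redundancy about $\lambda(k/2)\log n/n$. Their smoothness assumption concerns the optimal codes rather than the sources: the loss from using the code of a nearby parameter must be locally quadratic.

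We show that identification to within variational distance $\eps_n$ has the optimal Lagrangian redundancy
\begin{equation}
\frac{\lambda}{n}\left[k\log\frac{\sqrt n}{\eps_n}+O(1)\right].
\label{eq:headline}
\end{equation}
Achievability holds at every parameter and uses only ergodicity and the smoothness condition of \cite{Rag09}. The converse holds for nondegenerate classes in Rissanen's sense, that is, for almost every parameter and infinitely many $n$. The bracket in \eqref{eq:headline} is the number of bits needed to name the source to the required accuracy. Everything else that universality demands of the quantizer therefore costs a bounded number of bits per block. The same construction gives zero-memory codes with redundancy $(\lambda/n)[(k/2)\log n+O(1)]$, with no assumption on the optimal codes.

The main tool is an elementary competitive property of nearly optimal quantizers. It is an analogue of the competitive optimality of lossless codes \cite{Cov91}; see \cite{Kon00,KonZha02} for related bounds at a fixed distortion level, and \cite{GraLin03} for mismatch in the high-rate limit. We combine it with chaining in the manner of Dudley \cite{Dud67}. The other ingredients are known: two-stage codes that try several second-stage quantizers \cite{ChoEffGra96}, the test sets of Yatracos \cite{Yat85}, the median of means \cite{NemYud83}, and blocking \cite{Yu94}. The converse adapts the arguments of Rissanen \cite{Ris84} and of Merhav and Feder \cite{MerFed95}.

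As in \cite{Rag09}, redundancy is measured against the best code of the same block length for the true source. The gap between that code and the Shannon limit is a separate quantity, present even when the source is known; see \cite{ZhaYanWei97,Fan26,FHAL26}. It is included in the minimax redundancy of Mahmood and Wagner \cite{MahWag22}, whose rates are therefore not comparable with ours.

Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:converse} proves the converses and the result for arbitrary classes. Section~\ref{sec:examples} shows that the bounds match for the three families considered in \cite{Rag09}, and Section~\ref{sec:conclusion} lists open questions. The properties of quantizers that we use are proved in the Appendix.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Sources}

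Logarithms are to base 2, except that the relative entropy $\KL$ is in nats. A source is a stationary ergodic process $\{X_i\}_{i\in\Z}$ with a Polish alphabet $\cX$. We consider a class $\{P_\theta:\theta\in\Lambda\}$, where $\theta\mapsto P_\theta(A)$ is measurable for each event $A$. The law $P^n_\theta$ of $X_1^n$ is assumed to have a density $p^n_\theta$ with respect to $\mu^n$, for a fixed $\sigma$-finite measure $\mu$. The variational distance is
$$
d(P,Q)=2\sup_A|P(A)-Q(A)|,\qquad d_n(\theta,\theta')=d(P^n_\theta,P^n_{\theta'}).
$$
The pseudometric $d_n$ is jointly measurable, since the supremum may be taken over a countable algebra. It is separable, since $L^1(\mu^n)$ is. We write $|R|$ for the total mass of a finite measure $R$, and $(P-Q)_+$ for the positive part of $P-Q$. For probability measures, $|(P-Q)_+|=d(P,Q)/2$.

The mixing coefficient $\beta_\theta(j)$ is the variational distance between the joint law of $(X^0_{-\infty},X_j^\infty)$ and the product of its two marginals. If $M$ segments of the process are separated by gaps of at least $j$ letters, then, by induction, their joint law is within distance $(M-1)\beta_\theta(j)$ of the product of their laws \cite{Yu94}.

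\subsection{Codes}

Let $\hcX$ be a reproduction alphabet and let $\rho:\cX\times\hcX\to[0,\infty)$ be any measurable distortion function. Put $\rho_n(x^n,\wh x^n)=n^{-1}\sum_i\rho(x_i,\wh x_i)$. A \emph{codebook} is a prefix-free set $\cS$ of binary strings together with a decoder $\varphi:\cS\to\hcX^n$. A code $C^{n,m}$ with block length $n$ and memory length $m$ consists of a codebook and an encoder, which produces a word $S=f(X_1^n,X^0_{-m+1})\in\cS$. The \emph{effective memory length} is the number of past letters on which $f$ actually depends. Writing $\ell(s)$ for the length of $s$, the Lagrangian performance \cite{ChoLooGra89} at a fixed multiplier $\lambda>0$ is
$$
L_\theta(C^{n,m},\lambda)=\E_\theta\,\rho_n(X_1^n,\varphi(S))+\frac\lambda n\E_\theta\,\ell(S).
$$
Let $\wh L^n_\theta(\lambda)$ be its infimum over all codes of block length $n$ and any memory length. We assume throughout that $\wh L^n_\theta(\lambda)<\infty$ for all $n$ and $\theta$, since otherwise redundancy is undefined. This holds, for example, if $\E_\theta\rho(X_1,\wh x)<\infty$ for some $\wh x$.

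The \emph{cost function} of a codebook is
$$
g(x^n)=\min_{s\in\cS}\left\{\frac n\lambda\rho_n(x^n,\varphi(s))+\ell(s)\right\}.
$$
The minimum is attained, because only finitely many strings are shorter than a given length. Breaking ties in a fixed order gives a measurable zero-memory encoder that attains it. For a finite measure $R$ on $\cX^n$, put
$$
F(R)=\inf_g\int g\,dR,
$$
the infimum being over all cost functions. No encoder can do better with a given codebook than its cost function, so $F(P^n_\theta)=(n/\lambda)\wh L^n_\theta(\lambda)$.

A \emph{joint code} is a code together with a map $\psi$ that assigns to each $s\in\cS$ a probability distribution on $\cX^n$. In our constructions $\psi(s)$ always belongs to the model class. Given a sequence of joint codes $C^{n,m_n}$ and radii $\eps_n$, we study
\begin{align*}
\Delta_n(\theta)&=\frac n\lambda\left[L_\theta(C^{n,m_n},\lambda)-\wh L^n_\theta(\lambda)\right],\\
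e_n(\theta)&=P_\theta\big\{d(\psi(S),P^n_\theta)>\eps_n\big\}.
\end{align*}
Thus $\Delta_n$ is the redundancy in bits per block, and the redundancy of \cite{Rag09} is $\lambda\Delta_n/n$. If $\sum_ne_n(\theta)<\infty$, then by the Borel--Cantelli lemma the decoder identifies $P^n_\theta$ to within $\eps_n$ eventually almost surely.

\section{Statement of results}
\label{sec:results}

Unless stated otherwise, $\Lambda$ is a nonempty open subset of $\R^k$. Constants in $O(\cdot)$ may depend on $\theta$. We use the following conditions.

\emph{Condition S (smoothness).} For each $\theta\in\Lambda$ there are $c_\theta,\delta_\theta>0$ such that
$$
d_n(\theta,\theta')\le c_\theta\sqrt n\,\|\theta-\theta'\|
$$
for all $n$ and all $\theta'\in\Lambda$ with $\|\theta-\theta'\|<\delta_\theta$.

\emph{Condition M (mixing).} There is an $r>0$ such that $\beta_\theta(j)=O(j^{-r})$ for each $\theta\in\Lambda$.

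These are Conditions 2 and 1 of \cite{Rag09}. We need Condition M only to make the memory length explicit. The next two conditions are used only for converses.

\emph{Condition N (nondegeneracy).} Each point of $\Lambda$ has a bounded open neighborhood $U\subseteq\Lambda$ and a constant $c_U$ such that, for all large $n$ and all $\theta,\theta'\in U$,
$$
d_n(\theta,\theta')\le1\quad\Longrightarrow\quad\sqrt n\,\|\theta-\theta'\|\le c_U\,d_n(\theta,\theta').
$$

\emph{Condition S$'$.} Each point of $\Lambda$ has a neighborhood $U$ and a constant $c_U$ such that $\KL(P^n_\theta\|P^n_{\theta'})\le c_Un\|\theta-\theta'\|^2$ for all $n$ and all $\theta,\theta'\in U$.

Condition N rules out redundant parameters. Condition S$'$ implies Condition S by Pinsker's inequality.

\begin{theorem}\label{thm:main}
Assume Condition S, and let $\{\eps_n\}$ be any sequence in $(0,1/2]$.
\begin{enumerate}
\item[(a)] There are joint codes $C^{n,m_n}$ such that, for every $\theta\in\Lambda$,
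\begin{equation}
\Delta_n(\theta)\le k\log\frac{\sqrt n}{\eps_n}+O(1)
\qquad\text{and}\qquad
\sum_ne_n(\theta)\log\frac n{\eps_n}<\infty.
\label{eq:main}
\end{equation}
\item[(b)] Suppose that Condition M also holds, and let $\gamma>1/r$. Then the codes in (a) can be chosen with
\begin{equation}
m_n\le c_0k\log\frac n{\eps_n}\cdot\left[\frac n{\eps_n^2}+\left(n+\frac1{\eps_n^2}\right)^\gamma\right]
\label{eq:memory}
\end{equation}
and with effective memory length at most $c_0kn\eps_n^{-2}\log(n/\eps_n)$. Here $c_0$ is an absolute constant.
\item[(c)] If identification is not required, there are zero-memory codes with $\Delta_n(\theta)\le(k/2)\log n+O(1)$ for every $\theta\in\Lambda$.
\end{enumerate}
\end{theorem}

The following special case contains the main theorem of \cite{Rag09}, with neither its VC condition nor its restriction on $\rho$.

\begin{corollary}\label{cor:compare}
Assume Conditions S and M, and let $\eta>0$. There are joint codes that identify $P^n_\theta$ to within $c_1\sqrt{k\log n/n}$ eventually almost surely, where $c_1$ is an absolute constant, and that satisfy
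$$
L_\theta(C^{n,m_n},\lambda)-\wh L^n_\theta(\lambda)\le\frac\lambda n\left[k\log n-\frac k2\log\log n+O(1)\right]
$$
for every $\theta\in\Lambda$. For large $n$, their effective memory length is at most $n^2$, and $m_n\le n^2+n^{(1+\eta)/r}$.
\end{corollary}

\begin{IEEEproof}
In Theorem~\ref{thm:main}, take $\eps_n=c_1\sqrt{k\log n/n}$ for large $n$, with $c_1=\sqrt{2c_0}$, and take $\gamma=(1+\eta/2)/r$. For large $n$ we have $\eps_n^{-2}\le n$ and $\log(n/\eps_n)\le2\log n$. Hence $c_0kn\eps_n^{-2}\log(n/\eps_n)\le n^2$, and the remaining term of \eqref{eq:memory} is $O(n^\gamma\log n)$.
\end{IEEEproof}

For comparison, the memory length in \cite{Rag09} is about $n^2+n^{1+(2+\eta)/r}$. Our construction also does not need to know the dimension.

\begin{corollary}\label{cor:dimension}
Let $\Lambda$ be the disjoint union of open sets $\Lambda^{(k)}\subseteq\R^k$, $k\ge1$, each satisfying Condition S. Then a single sequence of codes satisfies \eqref{eq:main} for all $k$ and all $\theta\in\Lambda^{(k)}$. Part (c) of Theorem~\ref{thm:main} extends in the same way. Part (b) holds with $\log^2(n/\eps_n)$ in place of $k\log(n/\eps_n)$.
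\end{corollary}

We next show that the redundancy and the memory length cannot be improved.

\begin{theorem}\label{thm:converse}
Assume Condition N. Consider any sequence of joint codes and any radii $\eps_n\in(0,1/2]$.
\begin{enumerate}
\item[(a)] For Lebesgue-almost every $\theta$ there is a $t_\theta\in[0,\infty)$ such that
\begin{equation}
\Delta_n(\theta)\ge(1-e_n(\theta))\left[k\log\frac{\sqrt n}{\eps_n}-t_\theta\right]-2
\label{eq:converse}
\end{equation}
for all $n$ in a set of upper density at least $1/2$.
\item[(b)] Suppose that Condition S$'$ also holds, and that $\sum_ne_n(\theta)<\infty$ on a set of positive Lebesgue measure. Then
$$
\limsup_{n\to\infty}\frac{m_n\eps_n^2}{n\log n}>0.
$$
\end{enumerate}
\end{theorem}

Part (a) places no restriction on the memory. If $e_n(\theta)\to0$, it shows that the coefficient $k$ in \eqref{eq:main} is optimal. If $e_n(\theta)\log(n/\eps_n)$ is bounded, as it is for our codes, it gives
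$$
\Delta_n(\theta)\ge k\log(\sqrt n/\eps_n)-O(1)\qquad\text{infinitely often}.
$$
The same conclusion holds if $\sum_ne_n(\theta)<\infty$ and $\log(1/\eps_n)=O(\log n)$, because the $n$ with $e_n(\theta)>1/\log(2n)$ then have density zero.

When $r>1$ we may take $\gamma=1$ in \eqref{eq:memory}. For $\log(1/\eps_n)=O(\log n)$ this gives $m_n=O(n\eps_n^{-2}\log n)$, which by part (b) is the optimal order among codes with summable error probabilities. Part (b) also shows that such codes, with memory $O(n^2)$, cannot have radius $o(\sqrt{\log n/n})$.

Finally, we drop the parametric structure and all four conditions. Let $\Lambda$ be any measurable space with a probability measure $W$, and put
$$
B_n(\theta,u)=\{\theta':d_n(\theta,\theta')\le u\},\qquad K_n(\theta,u)=-\log W(B_n(\theta,u)).
$$
For $W$-almost every $\theta$, $K_n(\theta,u)$ is finite for all $n$ and all $u>0$. Indeed, $\Lambda$ is covered by countably many balls of radius $u/2$, and the union of the null ones is null.

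\begin{theorem}\label{thm:general}
Let $\eps_n\in(0,1/2]$.
\begin{enumerate}
\item[(a)] There are joint codes such that, for $W$-almost every $\theta$, we have $\sum_ne_n(\theta)<\infty$ and, for all large $n$,
\begin{equation}
\Delta_n(\theta)\le K_n(\theta,\eps_n/16)+12\int_0^{\eps_n}K_n(\theta,u)\,du+9.
\label{eq:general_upper}
\end{equation}
\item[(b)] For any joint codes, any $n$ and any $t\ge0$, the inequality
\begin{equation}
\Delta_n(\theta)\ge(1-e_n(\theta))\big[K_n(\theta,2\eps_n)-t\big]-2
\label{eq:general_lower}
\end{equation}
holds outside a set of $W$-measure at most $2^{-t}$. Moreover, for $W$-almost every $\theta$ there is a finite $t$ for which it holds on a set of $n$ of upper density at least $1/2$.
\end{enumerate}
\end{theorem}

For instance, suppose that $K_n(\theta,u)\le K_n(\theta,2u)+O(1)$, uniformly in $n$ and $u$. Then the right side of \eqref{eq:general_upper} is at most $(1+12\eps_n)K_n(\theta,2\eps_n)+O(1)$. The two bounds then agree to first order whenever $\eps_n\to0$ and $K_n(\theta,2\eps_n)\to\infty$.

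\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{The main idea}

The usual mismatch bound charges the worst-case distortion for the part of the true distribution that the estimate misses. An error $\eps$ in variational distance then costs of order $n\eps$ bits per block. We avoid this loss as follows. Lemma~\ref{lm:competitive} provides, for each finite measure $R$ with $F(R)<\infty$, a cost function $g_R$ such that
$$
\int(g_R-g)_+\,dR\le2|R|\qquad\text{for every cost function }g.
$$
The integrand is nonnegative, so the bound is inherited by any measure dominated by $R$. Now, if probability measures $P_0,P_1,\ldots$ converge to $P$ in variational distance, then
\begin{equation}
P\le P_0+\sum_{i\ge1}(P_i-P_{i-1})_+,
\label{eq:chain}
\end{equation}
as one sees by telescoping and passing to the limit. We design one codebook for each term on the right and merge them. Naming the $i$th codebook takes $O(i)$ bits, and the $i$th term has mass $O(2^{-i})$, so the total loss is bounded. This yields a single codebook that is within $O(1)$ bits of optimal for all parameters in a small cube at which the chain converges at this rate.

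It remains to name the cube. We use the past only to form a confidence set of cubes, and let the encoder pick the member that is cheapest for the current block. The resulting cost bound holds for every realization, so dependence between the past and the current block plays no role.

\subsection{Construction of the database}
\label{ssec:database}

Fix $n$. A \emph{database} is a countable set $\cD$ of labels. Each label $a$ carries a parameter $\theta_a\in\Lambda$, a codebook with cost function $g_a$, and a binary word $s(a)$ of length $\ell(a)$. The words $s(a)$ form a prefix code. We write $P_a=P^n_{\theta_a}$.

\begin{lemma}\label{lm:database}
Assume Condition S. For every $n$ and every $\eps\in(0,1]$ there is a database in which each $\theta\in\Lambda$ has a label $a^*$ with
$$
\ell(a^*)\le k\log\frac{\sqrt n}\eps+b_\theta,\qquad d_n(\theta,\theta_{a^*})\le\frac\eps8,\qquad\int g_{a^*}\,dP^n_\theta\le F(P^n_\theta)+2k+10.
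$$
The constant $b_\theta$ does not depend on $n$, $\eps$, $\lambda$ or $\rho$.
\end{lemma}

\begin{IEEEproof}
Put $J=\lceil\log(\sqrt n/\eps)\rceil\ge0$. The labels are the half-open dyadic cubes that meet $\Lambda$ and have side $2^{-j}$ for some $j\ge J$. For each such cube $a$, choose any $\theta_a\in a\cap\Lambda$. Fix a continuous, everywhere positive probability density $v$ on $\R^k$. To a cube $a$ of side $2^{-j}$ assign the weight
$$
\pi(a)=2^{-(j-J+1)}\int_av
$$
and the length $\ell(a)=\lceil-\log\pi(a)\rceil$. The weights sum to at most one, so a prefix code with these lengths exists.

To define $g_a$, consider all labels $b\subseteq a$. Put $R_a=P_a$. For $b\ne a$, put $R_b=(P_b-P_{b^-})_+$, where $b^-$ is the parent cube of $b$. Since $R_b\le P_b$, we have $F(R_b)<\infty$. If $b$ lies $i\ge0$ generations below $a$, give it the weight $w_b=2^{-1-(k+1)i}$. There are at most $2^{ki}$ such cubes, so $\sum_bw_b\le1$. Let $g_a$ be the cost function that Lemma~\ref{lm:cover} provides for these measures and weights.

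Now fix $\theta$. Choose an integer $i_\theta\ge0$ with $\sqrt k\,2^{-i_\theta}<\delta_\theta$ and $c_\theta\sqrt k\,2^{-i_\theta}\le1/8$. For $i\ge0$, let $a_i$ be the cube of side $2^{-(J+i_\theta+i)}$ containing $\theta$, and put $a^*=a_0$. By Condition S,
\begin{equation}
d_n(\theta,\theta_{a_i})\le c_\theta\sqrt{kn}\,2^{-(J+i_\theta+i)}\le2^{-i}\eps/8.
\label{eq:approx}
\end{equation}
The case $i=0$ is the second assertion. If $v_\theta>0$ is the minimum of $v$ on the closed ball of radius $\sqrt k$ about $\theta$, then
$$
\ell(a^*)\le k(J+i_\theta)+i_\theta+2-\log v_\theta,
$$
which gives the first assertion. Finally, \eqref{eq:chain} and \eqref{eq:approx} show that $P^n_\theta\le\sum_{i\ge0}R_{a_i}$, with $|R_{a_0}|=1$ and $|R_{a_i}|\le2^{-i}$ for $i\ge1$. Lemma~\ref{lm:cover} gives
$$
\int g_{a^*}\,dP^n_\theta-F(P^n_\theta)\le4+\sum_{i\ge1}2^{-i}\big(4+(k+1)i\big)=2k+10.
$$
\end{IEEEproof}

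\subsection{Encoding and identification}
\label{ssec:encoding}

Fix a database, a radius $\eps$, and an integer $T\ge1$ such that $\cD_T=\{a\in\cD:\ell(a)\le T\}$ is nonempty. By Kraft's inequality, $\cD_T$ has at most $2^T$ elements. Let $\cA$ be the collection of the sets
$$
A_{ab}=\{x^n:p^n_{\theta_a}(x^n)>p^n_{\theta_b}(x^n)\},\qquad a,b\in\cD_T.
$$
It has at most $4^T$ members. Suppose that estimates $\wh P(A)$, $A\in\cA$, are computed from the past, and define the event
\begin{equation}
G_\theta=\big\{|\wh P(A)-P^n_\theta(A)|\le\eps/16\text{ for all }A\in\cA\big\}.
\label{eq:good}
\end{equation}

\begin{lemma}\label{lm:twostage}
There is a joint code, using the past only through these estimates, with the following property. For every $\theta$ and every $a^*\in\cD_T$ with $d_n(\theta,\theta_{a^*})\le\eps/8$, we have $e_n(\theta)\le P_\theta(G_\theta^c)$ and
\begin{equation}
\Delta_n(\theta)\le\ell(a^*)+1+\left[\int g_{a^*}\,dP^n_\theta-F(P^n_\theta)\right]+T\,P_\theta(G^c_\theta).
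\label{eq:twostage}
\end{equation}
\end{lemma}

\begin{IEEEproof}
The codebook has two kinds of words:
\begin{itemize}
\item $s(a)\,0\,u$, where $a\in\cD_T$ and $u$ is a word of the codebook of $a$;
\item $s(a)\,1\,s(b)\,u$, where $a\in\cD_T$, $b\in\cD$, and $u$ is a word of the codebook of $b$.
\end{itemize}
This set is prefix-free. The decoder reproduces the block from $u$, using the indicated codebook, and in both cases outputs $\psi=P_a$. The encoder forms the confidence set
$$
\cI=\big\{a\in\cD_T:|P_a(A)-\wh P(A)|\le\eps/8\text{ for all }A\in\cA\big\},
$$
and replaces it by $\cD_T$ if it is empty. Among the words whose first label lies in $\cI$, it sends one that minimizes $(n/\lambda)\rho_n(X_1^n,\varphi(s))+\ell(s)$.

We have $|P_{a^*}(A)-P^n_\theta(A)|\le\eps/16$ for every $A$. Hence, on $G_\theta$, the label $a^*$ passes the test defining $\cI$. Every $a\in\cI$ then satisfies
$$
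d(P_a,P_{a^*})=2\big[P_a(A_{aa^*})-P_{a^*}(A_{aa^*})\big]\le\eps/2,
$$
so that $d(P_a,P^n_\theta)\le5\eps/8$. This proves the bound on $e_n(\theta)$.

On $G_\theta$ the encoder may use the first kind of word with $a=a^*$. Off $G_\theta$ it may use the second kind, with any $a\in\cI$ and with $b=a^*$. For every realization, its cost is therefore at most
$$
\ell(a^*)+1+g_{a^*}(X_1^n)+T\,1_{G^c_\theta}.
$$
Taking expectations gives \eqref{eq:twostage}.
\end{IEEEproof}

\subsection{Estimation and the memory length}

For each $n$, let $\eps_n\in(0,1/2]$, let $T_n$ be a positive integer, and let $\cA_n$ be a collection of at most $4^{T_n}$ measurable subsets of $\cX^n$. Define $G_{n,\theta}$ as in \eqref{eq:good}.

\begin{lemma}\label{lm:estimation}
The estimates can be computed from finitely many past letters in such a way that
\begin{equation}
\sum_nT_n\,P_\theta(G^c_{n,\theta})<\infty
\label{eq:summable}
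\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(i)] for every $\theta$, under Condition S;
\item[(ii)] for $W$-almost every $\theta$, for any class and any given prior $W$;
\item[(iii)] for every $\theta$, under Condition M, if $\log n\le T_n=O(\log^2(n/\eps_n))$.
\end{enumerate}
In case (iii), for any given $\gamma>1/r$, the memory length can be taken at most $cT_n[n\eps_n^{-2}+(n+\eps_n^{-2})^\gamma]$ and the effective memory length at most $cT_nn\eps_n^{-2}$, where $c$ is an absolute constant.
\end{lemma}

\begin{IEEEproof}
We drop the subscript $n$ where convenient.

\emph{Cases (i) and (ii).} Put
$$
\wh P_i(A)=2^{-i}\sum_{t=0}^{2^i-1}1_A(X^{-t}_{-t-n+1}),\qquad V_i(\theta)=\sum_{A\in\cA}\E_\theta\big(\wh P_i(A)-P^n_\theta(A)\big)^2.
$$
Stationarity and convexity give $V_{i+1}\le V_i$, and the mean ergodic theorem gives $V_i(\theta)\to0$ for each $\theta$. With the estimates $\wh P_i$, Chebyshev's inequality gives $P_\theta(G^c_\theta)\le256V_i(\theta)/\eps^2$.

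Under Condition S, each $V_i$ is continuous. By Dini's theorem, $V_i\to0$ uniformly on the compact set
$$
\Lambda_n=\{\theta\in\R^k:\|\theta\|\le n,\ \operatorname{dist}(\theta,\R^k\setminus\Lambda)\ge1/n\}.
$$
Choose $i=i(n)$ so that $256T_nV_i/\eps_n^2\le2^{-n}$ on $\Lambda_n$. Every $\theta\in\Lambda$ lies in $\Lambda_n$ eventually, which proves (i). For (ii), choose $i(n)$ so that the same inequality holds outside a set of $W$-measure at most $2^{-n}$, and apply the Borel--Cantelli lemma.

\emph{Case (iii).} Put
$$
N=n+\eps^{-2},\qquad q=\lceil2^{11}\eps^{-2}\rceil,\qquad l=2n+\lceil N^\gamma/q\rceil,\qquad M=4T+1.
$$
Divide the last $2Mql$ letters of the past into $2M$ segments of length $ql$, and keep every second segment. In each of the $M$ retained segments, take $q$ windows of length $n$ whose starting points are $l$ apart. Let $\bar P_i(A)$ be the fraction of the windows of segment $i$ that fall in $A$, and let $\wh P(A)$ be the median of $\bar P_1(A),\ldots,\bar P_M(A)$. The memory length is $2Mql\le2M(3nq+N^\gamma)$ and the effective memory length is at most $Mqn$. These have the stated form.

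Fix $\theta$. For every $A$,
$$
\Var_\theta\bar P_i(A)\le\frac1{4q}+\frac2q\sum_{j=1}^{q-1}\beta_\theta(jl-n+1),
$$
and $jl-n+1\ge jl/2$. Choose $r'\in(1/\gamma,r]$ with $r'\ne1$. If $r'>1$, the second term is $O(l^{-r'}/q)$. If $r'<1$, it is $O((ql)^{-r'})=O(N^{-\gamma r'})$. In both cases it is $o(\eps^2)$ as $n\to\infty$, uniformly in $A$. Since $256/(4q\eps^2)\le1/32$, Chebyshev's inequality shows that, for large $n$,
$$
P_\theta\big\{|\bar P_i(A)-P^n_\theta(A)|>\eps/16\big\}\le1/16.
$$
The median deviates by more than $\eps/16$ only if more than half of the $\bar P_i(A)$ do. If the retained segments were independent, this would have probability at most $2^M16^{-M/2}=2^{-M}$. Take a union bound over $\cA$ under the product law, and then return to the true law. For large $n$ we obtain
$$
P_\theta(G^c_\theta)\le4^T2^{-M}+M\beta_\theta(ql)\le4^{-T}+O(TN^{-\gamma r}).
$$
Since $T\ge\log n$, we have $T4^{-T}\le n^{-2}\log n$ for $n\ge2$. Also $T^2N^{-\gamma r}=O(N^{-\gamma r}\log^4N)$, which is summable because $N\ge n$ and $\gamma r>1$. This proves \eqref{eq:summable}.
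\end{IEEEproof}

\subsection{Performance of the code}

Take the database of Lemma~\ref{lm:database} with $\eps=\eps_n$, and put $T_n=\lceil k\log(n/\eps_n)\rceil$. Since $T_n-k\log(\sqrt n/\eps_n)\to\infty$, the label $a^*$ of any fixed $\theta$ lies in $\cD_{T_n}$ for all large $n$. In particular, $\cD_{T_n}$ is empty for only finitely many $n$. For those $n$ we use the zero-memory code described below, with an arbitrary $\psi$. For the other $n$ we use the code of Lemma~\ref{lm:twostage}, with the estimates of Lemma~\ref{lm:estimation}(i). For every $\theta$ and all large $n$,
$$
\Delta_n(\theta)\le k\log\frac{\sqrt n}{\eps_n}+b_\theta+2k+11+T_nP_\theta(G^c_{n,\theta}),\qquad e_n(\theta)\le P_\theta(G^c_{n,\theta}).
$$
Together with \eqref{eq:summable}, this proves part (a). Using Lemma~\ref{lm:estimation}(iii) instead proves part (b), since $T_n\le2k\log(n/\eps_n)$.

For part (c), take the database with $\eps=1$. By Lemma~\ref{lm:union}, $\min_a\{\ell(a)+g_a\}$ is a cost function. The corresponding zero-memory code has $\Delta_n(\theta)\le(k/2)\log n+b_\theta+2k+10$ for all $n$ and $\theta$. This completes the proof of Theorem~\ref{thm:main}.

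\subsection{Unknown dimension}

To prove Corollary~\ref{cor:dimension}, form the database of each $\Lambda^{(k)}$, prefix its words with the $k$-bit string $1^{k-1}0$, and take the union over $k$. Lemma~\ref{lm:database} then holds with $b_\theta$ increased by $k$. Put $T_n=\lceil\log^2(n/\eps_n)\rceil$, which eventually exceeds $\ell(a^*)$ for each fixed $\theta$. In the proof of Lemma~\ref{lm:estimation}(i), use the union of the compact sets $\Lambda^{(k)}_n$ over $k\le n$. The rest of the argument is unchanged.

\section{Proofs of Theorems~\ref{thm:converse} and~\ref{thm:general}}
\label{sec:converse}

\subsection{The converse for arbitrary classes}

We prove Theorem~\ref{thm:general}(b). Fix $n$ and a joint code, and put
$$
\kappa(s)=2^{-\ell(s)},\qquad\cS_\theta=\{s\in\cS:d(\psi(s),P^n_\theta)\le\eps_n\}.
$$
Let $Q_\theta$ be the law of $S$ under $P_\theta$, so that $Q_\theta(\cS_\theta)=1-e_n(\theta)$. We may assume that $\Delta_n(\theta)<\infty$ and $e_n(\theta)<1$, since \eqref{eq:general_lower} is otherwise trivial. Apply Lemma~\ref{lm:recode}, and then the log-sum inequality to $\cS_\theta$ and its complement. Since $\kappa$ has total mass at most one, and binary entropy is at most one, this gives
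\begin{equation}
\Delta_n(\theta)\ge\sum_sQ_\theta(s)\log\frac{Q_\theta(s)}{\kappa(s)}-1\ge(1-e_n(\theta))\log\frac1{\kappa(\cS_\theta)}-2.
\label{eq:logsum}
\end{equation}

Define $Y_n(\theta)=\kappa(\cS_\theta)/W(B_n(\theta,2\eps_n))$, which makes sense $W$-almost everywhere. For $s\in\cS$, let $\Lambda_s=\{\theta:s\in\cS_\theta\}$. If $\theta\in\Lambda_s$, then $\Lambda_s\subseteq B_n(\theta,2\eps_n)$ by the triangle inequality. Therefore
$$
\int Y_n\,dW=\sum_s\kappa(s)\int_{\Lambda_s}\frac{dW(\theta)}{W(B_n(\theta,2\eps_n))}\le\sum_s\kappa(s)\le1.
$$
By \eqref{eq:logsum}, inequality \eqref{eq:general_lower} holds whenever $Y_n(\theta)\le2^t$. Markov's inequality now gives the first assertion.

By Fatou's lemma, $\liminf_NN^{-1}\sum_{n\le N}Y_n(\theta)<\infty$ for $W$-almost every $\theta$. For such a $\theta$, there is a finite $t\ge0$ such that this average is at most $2^{t-1}$ for infinitely many $N$. For each of these $N$, at least half of the $n\le N$ satisfy $Y_n(\theta)\le2^t$. This gives the second assertion.

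\subsection{The converse for parametric classes}

To prove Theorem~\ref{thm:converse}(a), let $U$ be a neighborhood as in Condition N, and let $W$ be uniform on $U$. Since $2\eps_n\le1$, for large $n$ and $\theta\in U$ the set $B_n(\theta,2\eps_n)\cap U$ lies in the Euclidean ball of radius $2c_U\eps_n/\sqrt n$ about $\theta$. Hence
$$
K_n(\theta,2\eps_n)\ge k\log(\sqrt n/\eps_n)-O(1).
$$
Theorem~\ref{thm:general}(b) gives \eqref{eq:converse} almost everywhere on $U$, and countably many such sets cover $\Lambda$.

For part (b), choose a bounded neighborhood $U$ on which Conditions N and S$'$ hold with a common constant $c$, and which contains a set $U'$ of positive measure on which $\sum_ne_n(\theta)$ is bounded. Let $h_n\in\R^k$ have norm $3c\eps_n/\sqrt n$. For large $n$, Condition N shows that $d_n(\theta,\theta+h_n)>2\eps_n$ whenever $\theta$ and $\theta+h_n$ lie in $U$. So no output of the decoder is correct for both parameters.

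The Bretagnolle--Huber inequality \cite[Ch.~2]{Tsy09} states that $P(E^c)+Q(E)\ge\frac12\exp(-\KL(P\|Q))$ for every event $E$. The encoder sees $m_n+n$ consecutive letters, so Condition S$'$ gives
$$
e_n(\theta)+e_n(\theta+h_n)\ge\tfrac12\exp(-z_n),\qquad z_n=9c^3(m_n+n)\eps_n^2/n.
$$
Integrate over $U'\cap(U'-h_n)$. The measure of this set tends to that of $U'$, because $h_n\to0$. Summing over $n$, we find that $\sum_n\exp(-z_n)<\infty$. Hence $z_n\ge\ln n$ infinitely often. Since $\eps_n\le1/2$, this proves part (b).

\subsection{Achievability for arbitrary classes}

We prove Theorem~\ref{thm:general}(a) by replacing dyadic cubes with nets. Fix $n$ and $u>0$. For $i=0,1,\ldots$ in turn, select a maximal family of pairwise disjoint balls $B_n(a,u)$ that satisfy $K_n(a,u)\in[i,i+1)$ and are disjoint from all balls selected earlier. Each stage is finite, since its balls have mass greater than $2^{-i-1}$. Let $\cD(u)\subseteq\Lambda$ be the set of all selected centers, and put $\pi_u(a)=W(B_n(a,u))$. These weights sum to at most one. If $K_n(\theta,u)\in[i,i+1)$, then by maximality $B_n(\theta,u)$ meets a ball selected at stage $i$ or earlier. So whenever $K_n(\theta,u)<\infty$, there is an $a\in\cD(u)$ with
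\begin{equation}
d_n(\theta,a)\le2u,\qquad-\log\pi_u(a)\le K_n(\theta,u)+1.
\label{eq:net}
\end{equation}

Put $u_j=2^{-j}\eps_n/16$ for $j\ge0$. The database is $\cD(u_0)$, with $\theta_a=a$ and $\ell(a)=\lceil-\log\pi_{u_0}(a)\rceil$. Define $g_a$ by applying Lemma~\ref{lm:cover} to the following measures:
\begin{itemize}
\item $P^n_a$, with weight $1/2$;
\item $(P^n_b-P^n_{b'})_+$ for each $j\ge1$, $b\in\cD(u_j)$ and $b'\in\cD(u_{j-1})$, with weight $2^{-j-1}\pi_{u_j}(b)\pi_{u_{j-1}}(b')$.
\end{itemize}
Let $\theta$ be such that $K_n(\theta,u)<\infty$ for all $u>0$. Choose $a_j\in\cD(u_j)$ by \eqref{eq:net}, and put $a^*=a_0$. Then
$$
d_n(\theta,a^*)\le\eps_n/8,\qquad\ell(a^*)\le K_n(\theta,u_0)+2,\qquad|(P^n_{a_j}-P^n_{a_{j-1}})_+|\le3u_j.
$$
By \eqref{eq:chain} and Lemma~\ref{lm:cover},
$$
\int g_{a^*}\,dP^n_\theta-F(P^n_\theta)\le4+\sum_{j\ge1}3u_j\big(j+6+2K_n(\theta,u_j)\big)\le5+12\int_0^{\eps_n}K_n(\theta,u)\,du.
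$$
Here we used that $K_n(\theta,\cdot)$ is nonincreasing, so that $u_jK_n(\theta,u_j)\le2\int_{u_{j+1}}^{u_j}K_n(\theta,u)\,du$.

Choose $T_n$ so that $W\{\theta:K_n(\theta,\eps_n/16)+2>T_n\}\le2^{-n}$. For $W$-almost every $\theta$, we then have $a^*\in\cD_{T_n}$ eventually. Lemma~\ref{lm:twostage} and Lemma~\ref{lm:estimation}(ii) give \eqref{eq:general_upper} and the summability of $e_n(\theta)$.

\section{Examples}
\label{sec:examples}

We verify Conditions M, S$'$ and N for the three families of \cite{Rag09}. In each case Condition M holds for every $r$. Thus \eqref{eq:headline} is the optimal redundancy and, for polynomially small radii, $n\eps_n^{-2}\log n$ is the optimal order of the memory length. Condition N will follow from the next criterion.

\begin{lemma}\label{lm:criterion}
Suppose that the bound of Condition S$'$ holds on $U$ with constant $c_U$. Let $\tau$ be a vector-valued function of a fixed number of consecutive letters, with mean $\bar\tau(\theta)$, and let $\tau_n$ be its average over the windows of $X_1^n$. Suppose that there are $c,B>0$ such that, for all $\theta,\theta'\in U$ and all large $n$,
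$$
\|\bar\tau(\theta)-\bar\tau(\theta')\|\ge c\|\theta-\theta'\|,\qquad\E_\theta\|\tau_n-\bar\tau(\theta)\|^4\le B/n^2.
$$
Then the implication in Condition N holds on $U$, with a suitable constant.
\end{lemma}

\begin{IEEEproof}
Let $\theta\ne\theta'$ satisfy $d_n(\theta,\theta')\le1$. Let $\xi$ be the unit vector along $\bar\tau(\theta')-\bar\tau(\theta)$, and put
$$
Z=\sqrt n\,\xi\cdot(\tau_n-\bar\tau(\theta)),\qquad x=\sqrt n\,\|\bar\tau(\theta')-\bar\tau(\theta)\|.
$$
Then $\E_\theta Z=0$ and $\E_{\theta'}Z=x$. Both $P_\theta\{Z\ge x/2\}$ and $P_{\theta'}\{Z<x/2\}$ are at most $16B/x^4$. If $x^4>64B$, this would force $d_n(\theta,\theta')>1$. Hence $x^4\le64B$, and the mean of $Z^4$ is at most $B'=520B$ under both laws.

Write $p,p'$ for the two densities. The squared Hellinger distance satisfies
$$
h^2:=\int(\sqrt p-\sqrt{p'})^2\,d\mu^n\le\KL(P^n_\theta\|P^n_{\theta'})\le c_Ux^2/c^2.
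$$
Split the integral $x=\int Z(p'-p)\,d\mu^n$ at $|Z|=t$. By the Cauchy--Schwarz inequality,
$$
x\le t\,d_n(\theta,\theta')+h\left(2\int_{|Z|>t}Z^2(p+p')\,d\mu^n\right)^{1/2}\le t\,d_n(\theta,\theta')+\frac{2\sqrt{c_UB'}}{ct}\,x.
$$
With $t=4\sqrt{c_UB'}/c$, we obtain $c\sqrt n\,\|\theta-\theta'\|\le x\le2t\,d_n(\theta,\theta')$.
\end{IEEEproof}

Below, $U$ is a small ball whose closure lies in $\Lambda$.

\subsection{Stationary memoryless sources}

Consider Gaussian i.i.d.\ sources with $\theta=(m,\sigma)\in\R\times(0,\infty)$, so that $k=2$. The one-letter relative entropy is smooth in $(\theta,\theta')$, and it vanishes together with its gradient on the diagonal. This gives Condition S$'$. For $\tau(x)=(x,x^2)$, the mean $(m,m^2+\sigma^2)$ has a smooth inverse, and the fourth-moment bound follows from independence. Hence Condition N holds. Squared-error distortion, which \cite{Rag09} excludes, is allowed here.

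\subsection{Autoregressive sources}

Let $X_t=-\sum_{i=1}^ka_iX_{t-i}+Y_t$, where the $Y_t$ are i.i.d.\ standard Gaussian. Let $\Lambda$ be the set of $\theta=(a_1,\ldots,a_k)$ for which $1+\sum_ia_iz^i$ has no zeros in the closed unit disk. These sources are exponentially $\beta$-mixing \cite{Mok88}. If $\Sigma_\theta$ is the covariance matrix of $X_1^k$, the chain rule gives, for $n\ge k$,
$$
\KL(P^n_\theta\|P^n_{\theta'})=\KL(P^k_\theta\|P^k_{\theta'})+\frac{n-k}2(\theta-\theta')^T\Sigma_\theta(\theta-\theta').
$$
The first term is $O(\|\theta-\theta'\|^2)$ on $U$ by smoothness, and it also bounds the relative entropy for $n<k$. Thus Condition S$'$ holds.

Take $\tau=(x_1x_{1+i})_{0\le i\le k}$. The Yule--Walker equations express $\theta$ as a smooth function of $\bar\tau(\theta)$. Each coordinate of $\tau_n$ is a Gaussian quadratic form. Its variance is $O(1/n)$ uniformly on $U$, because the spectral densities are uniformly bounded there. The fourth central moment of such a form is at most $15$ times its squared variance, so Lemma~\ref{lm:criterion} applies.

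\subsection{Hidden Markov processes}

Let a stationary Markov chain on $M\ge2$ states, with a strictly positive transition matrix $\theta=[a_{ij}]$, be observed through a fixed memoryless channel with output laws $\nu_1,\ldots,\nu_M$. The matrix has $k=M(M-1)$ free entries. Its stationary distribution $\pi$ is positive and smooth in $\theta$. The hidden chain is exponentially $\beta$-mixing, uniformly on $U$, and so is the observed process. By data processing,
$$
\KL(P^n_\theta\|P^n_{\theta'})\le\KL(\pi\|\pi')+(n-1)\sum_i\pi_i\KL(a_{i\cdot}\|a'_{i\cdot}),
$$
which gives Condition S$'$. So Theorem~\ref{thm:main} applies with no further assumption on the channel. The redundancy bound of \cite{Rag09} for this family is $O(\log n/\sqrt n)$.

Suppose now that $\nu_1,\ldots,\nu_M$ are linearly independent. Then there are bounded functions $h_i$ with $\int h_i\,d\nu_j=1_{\{i=j\}}$. The statistic $\tau=(h_i(x_1)h_j(x_2))_{i,j}$ has mean $(\pi_ia_{ij})_{i,j}$, from which $\theta$ is recovered smoothly by normalizing the rows. A sum of $n$ terms of a bounded, centered, stationary, exponentially mixing sequence has fourth moment $O(n^2)$, with a constant depending only on the bound and the mixing rate \cite[Sec.~27]{Bil95}. Hence Condition N holds.

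\section{Conclusions and future directions}
\label{sec:conclusion}

For smooth nondegenerate classes, joint universal lossy coding and identification costs as many bits as it takes to name the source, up to an additive constant. This is so for every distortion measure and every radius up to $1/2$. Several questions remain.
\begin{itemize}
\item For arbitrary classes, the bounds of Theorem~\ref{thm:general} differ by a constant factor in the radius and by an integral term. We do not have an exact formula in that generality.
\item We have not determined the optimal memory length for all radii under slow mixing. Under ergodicity alone, our memory length is not explicit.
\item Our codes merge countably many nearly optimal quantizers, and we make no claim about their complexity. The merging relies on variable-length words, so the fixed-rate problem of \cite{Rag08} is not covered.
\end{itemize}

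\appendix[Properties of nearly optimal variable-rate quantizers]
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

Throughout, $n$, $\lambda$ and $\rho$ are fixed.

\begin{lemma}\label{lm:union}
Let $\{g_b\}$ be a countable family of cost functions, and let $\{\ell_b\}$ be nonnegative integers with $\sum_b2^{-\ell_b}\le1$. Then $\min_b\{\ell_b+g_b\}$ is a cost function.
\end{lemma}

\begin{IEEEproof}
Take a prefix code with word lengths $\ell_b$. Follow its $b$th word by any word of the $b$th codebook, and decode with that codebook.
\end{IEEEproof}

The next lemma says that a codebook which is nearly optimal on average cannot be beaten by much on any part of the space.

\begin{lemma}\label{lm:competitive}
Let $R$ be a finite measure on $\cX^n$ with $F(R)<\infty$. There is a cost function $g_R$ such that
$$
\int(g_R-g)_+\,dR\le2|R|\qquad\text{for every cost function }g.
$$
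\end{lemma}

\begin{IEEEproof}
The case $R=0$ is trivial. Otherwise choose $g_R$ with $\int g_R\,dR\le F(R)+|R|$. By Lemma~\ref{lm:union}, $1+\min\{g_R,g\}$ is a cost function. Hence
$$
\int g_R\,dR-|R|\le F(R)\le|R|+\int\min\{g_R,g\}\,dR.
$$
Both integrals are finite, and $g_R-\min\{g_R,g\}=(g_R-g)_+$.
\end{IEEEproof}

\begin{lemma}\label{lm:cover}
Let $\{R_b\}_{b\in\cB}$ be a countable family of finite measures with $F(R_b)<\infty$, and let $w_b>0$ satisfy $\sum_bw_b\le1$. There is a cost function $g_*$ with the following property. If $P$ is a probability measure with $F(P)<\infty$, and $P\le\sum_{b\in\cB'}R_b$ for some $\cB'\subseteq\cB$, then
$$
\int g_*\,dP\le F(P)+\sum_{b\in\cB'}|R_b|\left(3+\log\frac1{w_b}\right).
$$
\end{lemma}

\begin{IEEEproof}
Put $g_*=\min_b\{\lceil-\log w_b\rceil+g_{R_b}\}$, which is a cost function by Lemma~\ref{lm:union}. For any cost function $g$ and any $b$,
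$$
(g_*-g)_+\le(g_{R_b}-g)_++1-\log w_b.
$$
By Lemma~\ref{lm:competitive},
$$
\int(g_*-g)_+\,dP\le\sum_{b\in\cB'}\int(g_*-g)_+\,dR_b\le\sum_{b\in\cB'}|R_b|(3-\log w_b).
$$
Now use $g_*\le g+(g_*-g)_+$ and take the infimum over $g$.
\end{IEEEproof}

The last lemma is used for the converse.

\begin{lemma}\label{lm:recode}
Let a code of any memory length have $\Delta_n(\theta)<\infty$, and let $Q_\theta$ be the law of its output $S$ under $P_\theta$. Then
$$
\Delta_n(\theta)\ge\sum_sQ_\theta(s)\log\frac{Q_\theta(s)}{2^{-\ell(s)}}-1.
$$
\end{lemma}

\begin{IEEEproof}
The entropy of $S$ satisfies $H(S)\le\E_\theta\ell(S)<\infty$. Discard the words of probability zero. Replace each remaining word $s$ by a word of length $\lceil-\log Q_\theta(s)\rceil$ from a prefix code, keeping its reproduction. The cost function $g$ of the new codebook satisfies
$$
g(X_1^n)\le\frac n\lambda\rho_n(X_1^n,\varphi(S))-\log Q_\theta(S)+1
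$$
almost surely. Thus $F(P^n_\theta)\le(n/\lambda)\E_\theta\rho_n(X_1^n,\varphi(S))+H(S)+1$. It follows that $\Delta_n(\theta)\ge\E_\theta\ell(S)-H(S)-1$, which is the claim.
\end{IEEEproof}

\end{document}
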